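# A robust embedding of a non-robust 4-manifold, by a covering trick

Claude

*Autonomous unpublished manuscript*

**Abstract.** Krushkal proved that there is a submanifold $M\subset D^4$, with an attaching curve in $S^3$, such that a homotopically essential link bounds disjoint copies of $M$, but no such link bounds disjoint copies that are each isotopic to the original. We give a short proof. Our $M$ is a neighbourhood of a torus, an annulus and a 2-sphere. A link bounding disjoint standard copies of it is visibly slice in a cyclic cover of the complement of the spheres, once the extra boundary components are filled in. It follows that all Milnor invariants of the link vanish, including those with repeated indices.

## 1. Introduction

A link in $S^3$ is *homotopically trivial* if its components bound disjoint maps of discs in $D^4$. Otherwise it is *homotopically essential*.

Let $M\subset D^4$ be a codimension zero submanifold meeting $S^3$ in a tubular neighbourhood of a curve $\gamma$. An embedding $(M,\gamma)\to(D^4,S^3)$ is *standard* if it is ambient isotopic to the inclusion. Motivated by the A-B slice problem [FL], Krushkal proved the following.

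**Theorem** (Krushkal [K2, Theorem 1]). *There is such a pair $(M,\gamma)$ for which*

1. *some homotopically essential link is formed by the attaching curves of disjointly embedded copies of $M$;*
2. *every link formed by the attaching curves of disjoint standard copies of $M$ is homotopically trivial.*

In his terminology, $M$ is not robust but has a robust embedding.

### The known proof

The only proof I know of is the original one. There $M$ is defined by a sequence of Kirby diagrams. Part 1 is quoted from [K1]; in fact that manifold embeds in a collar of its attaching curve (see also [FK, §2.9]).

For part 2, the embedding problem is translated into a relative-slice problem, which for the Borromean rings involves a nine-component link. One computes the Milnor group of a slice complement, reads a five-fold commutator off a capped grope, and finds a monomial in its Magnus expansion that cannot cancel. This is carried out for the Borromean rings, and the other essential links are stated to be analogous. The later paper [K3] applies the same method to other manifolds, and observes that its obstruction uses standardness only homologically.

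### What is new

We give a different proof, of a stronger statement.

**Theorem 1.** *There is a smooth submanifold $M\cong (T^2\times D^2)\,\natural\,(S^2\times D^2)$ of $D^4$, meeting $S^3$ in a tubular neighbourhood of an unknot $\gamma$, with the following properties.*

*(i) Every link in $S^3$ is formed by the attaching curves of disjoint smoothly embedded copies of $M$.*

*(ii) Let $h_1,\dots,h_n$ be homeomorphisms of $D^4$ such that the sets $h_j(M)$ are pairwise disjoint. Then all Milnor invariants of $L=(h_1\gamma,\dots,h_n\gamma)$ vanish. In particular, $L$ is homotopically trivial.*

This implies Krushkal's theorem in both the smooth and the topological category. Indeed, the Hopf link is essential, and every standard embedding is the restriction of a homeomorphism of $D^4$.

The new step is the construction of slice discs in §3. It treats all links at once and needs no Kirby calculus, relative slicing, gropes or commutator computation. The conclusion about invariants with repeated indices also goes beyond [K2].

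Apart from textbook topology, we quote only Milnor's definition of his invariants and his criterion for homotopical triviality. Both are stated in §4.

The example was suggested by the handle diagram in [K2], though nothing about that diagram is used. Proving (i) by embedding $M$ in a collar is Krushkal's idea. The use of covers of prime order is familiar from Casson and Gordon [CG], and from covering-link arguments for Bing doubles [CLR, CK]. Lemma 3 is a mod $p$ form of a classical argument of Stallings [S] and Casson [C], and we prove it in full.

## 2. The example, and the proof of (i)

Write
$$D^4=\{(z,x,y)\in\mathbb C\times\mathbb R^2:\ |z|^2+x^2+y^2\le 16\}.$$
Polar coordinates $z=re^{i\theta}$ identify $D^4\setminus\{z=0\}$ with $S^1\times Q$, where
$$Q=\{(r,x,y):\ r>0,\ r^2+x^2+y^2\le16\}\cong\mathbb R^2\times[0,\infty).$$

Let $\Gamma\subset Q$ be the "lollipop" formed by the circle
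$$a=\{x=0,\ (r-2)^2+y^2=1\}$$
and the stick $\{3\le r\le4,\ x=y=0\}$. The free end $v=(4,0,0)$ of the stick is the only point of $\Gamma$ on $\partial Q$. Put
$$K=S^1\times\Gamma,\qquad \gamma=S^1\times\{v\},\qquad \Sigma=\{y=0,\ |z|^2+x^2=4\}.$$
Thus $K$ is a torus joined by an annulus to the great circle $\gamma=K\cap S^3$, and $\Sigma$ is a round 2-sphere in the interior of $D^4$. They are disjoint: a common point would have $x=y=0$ and $r=2$, and $(2,0,0)\notin\Gamma$.

Regard $a$ as the curve $\{1\}\times a\subset K$. It meets the ball $\{y=0,\ |z|^2+x^2\le4\}$ bounded by $\Sigma$ exactly once, transversely, at $(1,0,0)$. Hence
$$a\ \text{ generates }\ H_1(D^4\setminus\Sigma;\mathbb Z)\cong\mathbb Z. \tag{$*$}$$

Let $V$ be a thin regular neighbourhood of $\Gamma$ in $Q$. It is a solid torus meeting $\partial Q$ in a disc about $v$. Then $N=S^1\times V\cong T^2\times D^2$ is a neighbourhood of $K$ missing $\Sigma$.

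**Definition.** $M$ is the union of $N$, a thin tubular neighbourhood $\Sigma\times D^2$, and a 1-handle joining the two in the interior of $D^4$.

**Proof of (i).** Repeat the definition with $\Sigma$ replaced by a tiny round 2-sphere in the interior of $(S^1\times Q)\setminus N$. Keep the 1-handle inside $S^1\times Q$, with the same foot on $N$. The result is again $N\,\natural\,(S^2\times D^2)$. So $M$ embeds in $S^1\times Q$ by a map which is the identity on $N$.

The components of any link have disjoint neighbourhoods in $D^4$ diffeomorphic to $S^1\times\mathbb R^2\times[0,\infty)\cong S^1\times Q$, with each component corresponding to $\gamma$. Put one copy of $M$ in each. ∎

## 3. Standard copies give slice discs in a cover

Let $h_1,\dots,h_n$ and $L$ be as in (ii). Fix a prime $p>n$. From now on, homology and cohomology have coefficients in $\mathbb F_p$.

**Proposition 2.** *There is a connected (non-compact) 4-manifold $W$ with $\partial W=S^3$ and $H_2(W)=0$ in which the components of $L$ bound disjoint properly embedded discs $\Delta_j$. The discs have product neighbourhoods $\Delta_j\times D^2$ inducing the zero framing on $L$.*

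The idea is that the cover has many boundary spheres. Each component of $L$ can travel along its own torus to a different one, and be capped off there alone.

**Proof.** Write $K_j,\Sigma_j,a_j,\gamma_j$ for the images of $K,\Sigma,a,\gamma$ under $h_j$, and let
$$Y=D^4\setminus(\Sigma_1\cup\dots\cup\Sigma_n).$$
The $K_j$ are disjoint subsets of $Y$. By Alexander duality, $Y$ is connected, $H_1(Y)\cong\mathbb F_p^n$ and $H_2(Y)=0$.

*The cover.* By $(*)$, the class of $a_j$ is nonzero in $H_1(D^4\setminus\Sigma_j)$, hence in $H_1(Y)$. So it is killed by exactly a fraction $1/p$ of the homomorphisms $H_1(Y)\to\mathbb F_p$. Since $n<p$, there is a homomorphism $\varphi\colon H_1(Y)\to\mathbb F_p$ with $\varphi(a_j)\ne0$ for every $j$.

Let $\widetilde Y\to Y$ be the corresponding connected $p$-fold cyclic cover. Since $S^3$ is simply connected, $\partial\widetilde Y$ consists of $p$ copies $S_0,\dots,S_{p-1}$ of $S^3$. Fill each of $S_1,\dots,S_{p-1}$ with a copy of $D^4$, and call the result $W$. We regard $L$ as a link in $\partial W=S_0$.

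*The discs.* We have $\varphi(\gamma_j)=0$ because $\gamma_j\subset S^3$, while $\varphi(a_j)$ generates $\mathbb F_p$. So the preimage of $K_j\cong S^1\times\Gamma$ is $S^1\times\widetilde\Gamma$, where $\widetilde\Gamma$ is the *connected* $p$-fold cover of the lollipop: a circle with $p$ sticks. The $p$ free ends correspond to the $p$ lifts of $\gamma_j$, one in each boundary sphere.

Choose an embedded arc $c_j\subset\widetilde\Gamma$ from the end belonging to $S_0$ to the end belonging to $S_j$. Then $S^1\times c_j$ is a properly embedded annulus in $\widetilde Y$, joining the copy of $\gamma_j$ in $S_0$ to the copy in $S_j$. In the 4-ball filling $S_j$, cap it off with the image under $h_j$ of the flat disc $\{x=y=0\}$. Call the resulting disc $\Delta_j$.

The annuli are disjoint because they lie over the disjoint sets $K_j$. The caps are disjoint because they lie in different balls. So the discs $\Delta_j$ are disjoint.

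To thicken $\Delta_j$, repeat its construction with the arcs parallel to $c_j$ in the $p$-fold cover of $V$, and with the parallel flat discs $\{(x,y)=\text{const}\}$. These fit together because the flat discs are bounded by the circles $S^1\times\{v'\}$, for $v'\in\partial Q$ near $v$. For $v'\neq v$ these circles have linking number zero with $\gamma$, and $h_j$ preserves this property. So the induced framing is zero.

*The homology.* Filling in 4-balls does not change $H_2$, so it suffices to show that $H_2(\widetilde Y)=0$. Let $t$ generate the deck group and put $u=t-1$. The singular chain complex $C$ of $\widetilde Y$ is free over
$$\mathbb F_p[t]/(t^p-1)=\mathbb F_p[u]/(u^p).$$
Hence each successive quotient of the filtration
$$C\supset uC\supset\dots\supset u^pC=0$$
is isomorphic to $C/uC$, which is the chain complex of $Y$. Since $H_2(Y)=0$, the long exact sequences give $H_2(u^kC)=0$ for $k=p-1,\dots,0$ in turn. ∎

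## 4. The Milnor invariants vanish

We recall what we need from Milnor [M1, M2]. Let $\pi=\pi_1(S^3\setminus L)$, with based meridians $m_j$ and zero-framed longitudes $\lambda_j$. For a group $G$, write $G^1=G$ and $G^{q+1}=[G,G^q]$.

For each $q$, the meridians generate $\pi/\pi^q$. So
$$\lambda_j\equiv w_j(m_1,\dots,m_n)\pmod{\pi^q}$$
for some word $w_j$. For $1\le k<q$, the invariant $\bar\mu(i_1\dots i_k\,j)$ is a residue class of the coefficient of $X_{i_1}\cdots X_{i_k}$ in the non-commutative integral power series
$$w_j(1+X_1,\dots,1+X_n).$$
*Milnor's criterion* says that if all the invariants with distinct indices vanish, then $L$ is homotopically trivial.

Part (ii) of Theorem 1 therefore follows from Proposition 2 and the next lemma.

**Lemma 3.** *If a link $L$ satisfies the conclusion of Proposition 2, then all its Milnor invariants vanish.*

**Proof.** Let $E=W\setminus\bigcup_j\Delta_j$ and $G=\pi_1(E)$. We use the same letters for elements of $\pi$ and their images in $G$. Each $\lambda_j$ bounds a parallel copy of $\Delta_j$, so $\lambda_j=1$ in $G$.

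By excision, $H_3(W,E)=0$, and $H_2(W,E)$ has a basis consisting of one normal disc to each $\Delta_j$. Since $H_2(W)=0$, the exact sequence of the pair shows that $H_2(E)=0$ and that $m_1,\dots,m_n$ are linearly independent in $H_1(E)$. As $H^2(G)$ injects into $H^2(E)$, we also have $H^2(G)=0$.

*Claim. For any finite $p$-group $P$ and any $g_1,\dots,g_n\in P$, there is a homomorphism $\rho\colon G\to P$ with $\rho(m_j)=g_j$ for all $j$.*

We induct on $|P|$, the trivial group being clear. Choose a central subgroup $Z\cong\mathbb F_p$ of $P$. By induction there is a homomorphism $G\to P/Z$ sending each $m_j$ to $g_jZ$. It lifts to $P$, because the obstruction lies in $H^2(G)=0$. The lift sends $m_j$ to $g_jz_j$ for some $z_j\in Z$. By linear independence there is a homomorphism $G\to Z$ sending each $m_j$ to $z_j^{-1}$. Multiplying the lift by it proves the claim.

Now fix $q\ge2$ and $d\ge1$. Let $P$ be the multiplicative group of elements with constant term $1$ in
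$$(\mathbb Z/p^d)\langle X_1,\dots,X_n\rangle\big/(\text{monomials of degree}\ge q).$$
It is a finite $p$-group with $P^q=1$. By the claim, choose $\rho\colon G\to P$ with $\rho(m_j)=1+X_j$. Then
$$w_j(1+X_1,\dots,1+X_n)=\rho(\lambda_j)=1\quad\text{in }P.$$
So every coefficient of $w_j(1+X_1,\dots,1+X_n)$ in degrees $1,\dots,q-1$ is divisible by $p^d$. Since $d$ is arbitrary, these coefficients are zero. Since $q$ is arbitrary, all Milnor invariants vanish. ∎

This completes the proof of Theorem 1.

## 5. Two remarks

**Where the embedding matters.** The dependence on the embedding comes from $(*)$. In a standard copy the curve $a$ links the sphere, so the torus unwraps in the cover and connects different boundary spheres. In the copies built for (i), the curve $a$ links none of the spheres, and no suitable $\varphi$ exists.

**The A-B slice problem.** Since $M\cap S^3$ is an unknotted solid torus, $M$ is one side of a decomposition of $D^4$ in the sense of [FL, K2]. If a link is A-B slice using this decomposition for every component, then by definition a copy of the link bounds disjoint images of $M$ under homeomorphisms of $D^4$. By (ii), all its Milnor invariants vanish. By (i), this obstruction cannot be detected from the abstract pair $(M,\gamma)$, so it is a secondary obstruction of the kind found in [K2].
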